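\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BF}{\mathbb F}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BX}{\mathbb X}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\bO}{\breve{\mathcal O}}
\newcommand{\bk}{{\boldsymbol k}}
\newcommand{\bV}{\mathbf V}
\newcommand{\fm}{\mathfrak m}
\newcommand{\La}{\Lambda}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gr}{Grass}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Supersingular locus for polarizations of arbitrary degree]{The supersingular locus for $\mathrm{GU}(1,n-1)$ over any ramified prime, for polarizations of arbitrary degree}
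\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the supersingular locus in the reduction of a unitary Shimura variety of signature $(1,n-1)$. At an inert prime, Vollaard and Wedhorn \cite{V,VW} stratified this locus by Deligne--Lusztig varieties indexed by hermitian lattices. Rapoport, Terstiege and Wilson \cite{RTW} did the same at a ramified prime $p$, under two hypotheses: $p$ is odd, and the polarization is principal. For odd $p$, Wu \cite{Wu} treated the levels with exotic good reduction, and He, Luo and Shi \cite{HLS} treated all polarizations whose kernel is killed by a uniformizer. Up to perfection, parahoric levels are covered by the group-theoretic work of G\"ortz, He and Nie \cite{GH,GHN}. For $p=2$ there are the results of Kirch \cite{Ki} for $n=2$, and the local models of Yang \cite{Y} for odd $n$ and special parahoric level.

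We remove both hypotheses of \cite{RTW}: the ramified prime and the degree of the polarization are arbitrary. The level subgroups are then stabilizers of arbitrary hermitian lattices, and in general they are not parahoric. Nevertheless there is a Bruhat--Tits stratification, and we determine its strata, its closure relations and the irreducible components.

We first give the local results. Let $E/\BQ_p$ be a ramified quadratic extension with uniformizer $\pi$, and let $\BF=\overline{\BF}_p$. Fix $n\ge2$ and $h\ge0$. Let $\CN$ be the supersingular Rapoport--Zink space of signature $(1,n-1)$ with a polarization of degree $p^{2h}$, see section \ref{s:moduli}. For $h=0$ and $p$ odd it is the space $\CN^0$ of \cite{RTW}. Its framing object defines a hermitian space $C$ of dimension $n$ over $E$.

A lattice $\La\subset C$ is \emph{integral} if it is contained in its dual $\La^\sharp$. Writing $[\ :\ ]$ for the length of a quotient, we then put
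\[
\La^+=\pi^{-1}\La\cap\La^\sharp,\qquad b(\La)=\tfrac12[\La^\sharp:\La]-h .
\]
The $\BF_p$-vector space $\La^+/\La$ carries an alternating form $[\ ,\ ]$, which may be degenerate. Let $t(\La)$ be its dimension and $2m(\La)$ the rank of the form. We call $\La$ \emph{anisotropic} if $(x,x)$ is a unit for all $x\in\La\setminus\pi\La^+$.

A \emph{vertex datum} is a triple $s=(\La,\La',e)$ of the following kind. The lattice $\La$ is integral and $\La\subset\La'\subset\La^+$. Put $V=\La'/\La$, $t=\dim V$, $b=b(\La)$, and let $2m$ be the rank of the form on $V$. We require one of the conditions
\[
(0)\ \ t=b=0,\ e=\infty;\qquad (1)\ \ m=0,\ 0<b<t,\ e=\infty;\qquad (2)\ \ 1\le b\le e\le m .
\]
For two vertex data we write $s_1\preceq s$ if
\[
\La\subset\La_1\subset\La_1'\subset\La'\qquad\text{and}\qquad e_1+[\La_1:\La_1\cap(\La')^\sharp]\ge e .
\]
Let $\Phi$ be the Frobenius of $V\otimes\BF$. Let $\Omega(V)$ be the complement of the $\BF_p$-rational hyperplanes in the projective space $\BP(V)$ over $\BF$. In case (1) put $\Omega_\infty(V)=\Omega(V)$, and in case (2) put
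\[
\Omega_e(V)=\{v\in\Omega(V)\mid [v,\Phi^iv]=0\text{ for }0<i<e,\ \ [v,\Phi^ev]\ne0\}.
\]

\begin{theorem}\label{main}
i) There is a stratification by irreducible locally closed subschemes
\[
\CN_\red=\biguplus\nolimits_s\CN_s^\circ,
\]
indexed by the vertex data. In case $(0)$ the stratum is a point. In cases $(1)$ and $(2)$ it is universally homeomorphic to $\Omega_e(V)$, a smooth affine variety of dimension $t-1$, resp.\ $t-e$.

\smallskip\noindent
ii) The closure of $\CN_s^\circ$ is
\[
\CN_s=\biguplus\nolimits_{s_1\preceq s}\CN_{s_1}^\circ .
\]
In cases $(1)$ and $(2)$ it is isomorphic to the closure of the image of $\Omega_e(V)$ in the Grassmannian $\Gr_b(V)$ under $v\mapsto\langle v,\Phi v,\dots,\Phi^{b-1}v\rangle$.

\smallskip\noindent
iii) $\CN_\red$ is connected.

\smallskip\noindent
iv) Exclude the case where $n=2$, $h=0$, $p$ is odd and $C$ is non-split, in which $\CN_\red$ is a point. The irreducible components of $\CN_\red$ are the $\CN_s$ for the following $s$.
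\begin{itemize}
\item[(A)] $s=(\pi\La,\La,\infty)$, where $\La$ is integral and $-n<b(\La)<0$. These have dimension $n-1$.
\item[(B)] $s=(\La,\La^+,b(\La))$, where $\La$ is integral and anisotropic and $1\le b(\La)\le m(\La)$. These have dimension $t(\La)-b(\La)$.
\end{itemize}
\end{theorem}

Put $m_0=n/2-1$ if $p$ is odd, $n$ is even and $C$ is non-split, and $m_0=\lfloor n/2\rfloor$ otherwise. A \emph{vertex lattice} is a lattice with $\pi\La^\sharp\subset\La\subset\La^\sharp$; these are the duals of the vertex lattices of \cite{RTW}.

\begin{corollary}\label{dims}
i) Let $h=0$. The strata are indexed by the vertex lattices $\La$, ordered by reverse inclusion. The stratum of $\La$ is isomorphic to a Deligne--Lusztig variety for $\mathrm{Sp}_{t(\La)}$ and a Coxeter element. Its closure $\CN_\La$ is normal with at most isolated singularities. The scheme $\CN_\red$ has pure dimension $m_0$.

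\smallskip\noindent
ii) Let $h>0$. The dimensions of the irreducible components of $\CN_\red$ are exactly the following: $n-1$; the integers $j$ with $n/2\le j\le\min(n-1,m_0+h)$; and, if $p$ and $n$ are odd and $n\ge5$, also $(n-1)/2$.
\end{corollary}

For odd $p$, part i) is the result of \cite{RTW}. For $p=2$ their dimension formula fails exactly when $n$ is even and $C$ is non-split. For instance, if $n=2$ one finds a curve instead of a point. For $h>0$ the scheme $\CN_\red$ is a curve if $n=2$ and a surface if $n=3$. It has components of dimensions $2$ and $3$ if $n=4$, and it is never equidimensional if $n\ge4$. This parallels Oort's results \cite{O2} on Newton strata in Siegel moduli spaces with non-principal polarization.

We turn to the global results. Let $\bk$ be an imaginary quadratic field with $\bk_p=E$. Let $\CM$ be the moduli stack over $\CO_{\bk,(p)}$ of abelian schemes with an $\CO_\bk$-action of signature $(1,n-1)$ and a polarization of a fixed degree with $p$-part $p^{2h}$, see section \ref{s:flat}. Its generic fiber is a union of Shimura varieties whose levels at $p$ are stabilizers of integral lattices $L$ with $[L^\sharp:L]=2h$. For $p=2$, call a hermitian lattice \emph{even} if all $(x,x)$ are divisible by $2$, and \emph{odd} otherwise. Let $\CM^{\rm ev}$ and $\CM^{\rm odd}$ be the closures of the parts of the generic fiber where the $2$-adic Tate module is even, resp.\ odd. Let $\pi^d$ generate the different of $E$, so that $d\in\{2,3\}$ if $p=2$.

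\begin{theorem}\label{global}
i) $\CM$ and $\CN$ are flat and Cohen--Macaulay, of relative dimension $n-1$.

\smallskip\noindent
ii) The reduced supersingular locus $\CM^{ss}$ of $\CM\otimes\BF$ has finitely many connected components. Each has the form $[\Gamma\backslash\CN_\red]$ for a suitable framing object and a discrete subgroup $\Gamma\subset{\rm U}(C)$.

\smallskip\noindent
iii) Let $p=2$, $h=0$, and let $n\ge4$ be even. Then $\CM^{\rm odd}$ contains all of $\CM^{ss}$. A supersingular point lies on $\CM^{\rm ev}$ if and only if its Dieudonn\'e module is even and, in case $d=2$, the action of $\pi$ on its Lie algebra is non-zero.
\end{theorem}

By i), every point of every stratum lifts to characteristic zero. For $h=0$ and $p$ odd, flatness is due to Pappas \cite{P}; see \cite{Luo} for other signatures. A self-dual lattice in a given hermitian space is unique up to isometry, except that for $p=2$ and even $n$ one must also fix its parity \cite{J}. So for $h=0$ and $n\ge3$ we obtain the supersingular locus of each individual Shimura variety. For $h>0$ we describe the supersingular locus of the whole flat model $\CM$. We do not determine which strata lie on the closure of the Shimura variety attached to one given lattice $L$.

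\medskip\noindent
{\bf Notation.} The prime $p$ is arbitrary. We write $a\mapsto\bar a$ for the conjugation of $E$, and $\delta=\pi-\bar\pi$, which has valuation $d$. Let $W=W(\BF)$, with Frobenius $\sigma$, and $\bO=\CO_E\otimes W$. The letter $k$ denotes an algebraically closed field containing $\BF$. We put $\La_k=\La\otimes_{\BZ_p}W(k)$ and $V_k=V\otimes_{\BF_p} k$. Subspaces of $V_k$ defined over $\BF_p$ are called \emph{rational}.

\section{The moduli space}\label{s:moduli}

Let $\BX$ be a supersingular $p$-divisible group of height $2n$ over $\BF$. We equip it with an action of $E$ up to isogeny and a quasi-polarization whose Rosati involution induces the conjugation on $E$. For an $\bO$-scheme $S$ on which $p$ is locally nilpotent, consider pairs $(X,\varrho)$, where $X$ is a $p$-divisible group over $S$ and $\varrho$ is a quasi-isogeny to $\BX$ modulo $\pi$. Let $\CN(S)$ be the set of isomorphism classes of pairs for which the structures on $\BX$ induce an action $\iota$ of $\CO_E$ on $X$ and an isogeny $\lambda:X\to X^\vee$ of height $2h$, and for which
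\begin{equation}\label{wedge}
{\rm char}(\iota(\pi)\mid\Lie X)=(T-\pi)(T-\bar\pi)^{n-1},\qquad \textstyle\bigwedge^2(\iota(\pi)-\bar\pi\mid\Lie X)=0 .
\end{equation}
By \cite[2.9, 2.16]{RZ}, which hold for all $p$, the functor $\CN$ is a closed formal subscheme of the formal scheme of all pairs $(X,\varrho)$. It is locally formally of finite type over $\bO$.

Let $N$ be the rational covariant Dieudonn\'e module of $\BX$, with Verschiebung $\bV$ and alternating form $\langle\ ,\ \rangle$. The formula
\[
(x,y)=\langle\pi x,y\rangle-\bar\pi\langle x,y\rangle
\]
defines a hermitian form with respect to $\bO[1/p]$ over $W[1/p]$, and $\langle x,y\rangle=\Tr(\delta^{-1}(x,y))$. Hence an $\bO$-lattice has the same dual for both forms. Since $\BF$ is algebraically closed, there is $\eta\in\bO^\times$ such that $\eta\pi$ has norm $p$. As in \cite[\S2]{RTW}, the $\sigma$-linear operator $\tau=\eta\pi\bV^{-1}$ has all slopes zero and satisfies $(\tau x,\tau y)=(x,y)^\sigma$. We put $C=N^\tau$, so that $N=C\otimes W$ and $\tau=1\otimes\sigma$.

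\begin{proposition}\label{points}
Dieudonn\'e theory identifies $\CN(k)$ with the set of $\CO_E\otimes W(k)$-lattices $M\subset C\otimes W(k)$ such that
\[
M\subset M^\sharp,\qquad [M^\sharp:M]=2h,\qquad [M+\tau M:M]\le1 .
\]
Moreover $\pi$ kills the Lie algebra if and only if $M=\tau M$.
\end{proposition}

\begin{proof}
The first two conditions express the condition on $\lambda$. We have $\bV M=\pi\tau^{-1}M$, and $\tau$ preserves volumes. So the rank of $\pi$ on $M/\bV M$ is $[M+\tau M:M]$, and \eqref{wedge} becomes the third condition. That condition implies $\pi M\subset\tau M$ and $\pi\tau M\subset M$, that is, $pM\subset\bV M\subset M$.
\end{proof}

\section{Integral lattices}\label{s:lattices}

Let $\La\subset C$ be integral and write $\La^\sharp/\La\cong\bigoplus_{i=1}^n\CO_E/\pi^{a_i}$. The sum of the $a_i$ is even, because a Gram determinant lies in $\BQ_p$. The alternating form on $\La^+/\La$ is
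\[
[x,y]=p\langle x,y\rangle\bmod p .
\]
A lattice between $\La_k$ and $\La^+_k$ is integral if and only if its image is isotropic. Since $(\La^+)^\sharp=\La+\pi\La^\sharp$, the radical has dimension $r(\La)=\#\{i\mid a_i\ge2\}$. Hence $2m(\La)=\#\{i\mid a_i=1\}$, and
\begin{equation}\label{ineq}
b(\La)+h\ge m(\La)+r(\La),\quad\text{with equality if }r(\La)=0 .
\end{equation}

The space $Q(\La)=\La/\pi\La^+$ has dimension $u(\La)=n-t(\La)$ and carries the non-degenerate symmetric form $(x,y)\bmod\pi$. If $\La$ is anisotropic, then $u(\La)\le2$. If in addition $p=2$, then $u(\La)\le1$, because $x\mapsto(x,x)$ is linear on $Q(\La)$.

The vertex lattices are those with $r(\La)=0$. Lifting a basis of $Q(\La)$, we can write such a lattice as
\begin{equation}\label{jordan}
\La=\La_0\perp\La_1,\qquad \La_0=\La_0^\sharp\text{ of rank }u(\La),\qquad \La_1=\pi\La_1^\sharp .
\end{equation}
A hermitian space of dimension $2j$ is split if and only if its discriminant $(-1)^j\det$ is a norm.

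\begin{lemma}\label{modular}
Let $\La$ be a hermitian lattice with $\La=\pi\La^\sharp$. Then $\La^\sharp$ is an orthogonal sum of planes with Gram matrices $\left(\begin{smallmatrix}\alpha_i&\pi^{-1}\\ \bar\pi^{-1}&\beta_i\end{smallmatrix}\right)$, where $\alpha_i,\beta_i\in\BZ_p$. Its discriminant is $\prod_i(1-\pi\bar\pi\alpha_i\beta_i)$ modulo norms. For even $n$, the space $C$ contains such a lattice of rank $n$ if and only if $m_0=n/2$.
\end{lemma}

\begin{proof}
Choose $x,y\in\La^\sharp$ with $(x,y)=\pi^{-1}$. Then $(x,x)$ and $(y,y)$ lie in $\BQ_p\cap\pi^{-1}\CO_E=\BZ_p$, so the plane spanned by $x,y$ splits off. Induction gives the first two claims. The product is always a square if $p$ is odd, and it can be any unit if $p=2$.
\end{proof}

\begin{lemma}\label{step}
Let $\La$ be integral.

\noindent (i) Let $x\in\La\setminus\pi\La^+$ with $(x,x)\in\pi\CO_E$, and put $\La_x=\{z\in\La\mid(z,x)\in\pi\CO_E\}$. Then $[\La:\La_x]=1$ and
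\[
\La_x^\sharp=\La^\sharp+\CO_E\pi^{-1}x,\quad \La^++\CO_E\pi^{-1}x\subset\La_x^+,\quad \La\not\subset(\La_x^+)^\sharp,\quad m(\La_x)>m(\La).
\]
(ii) If $\La$ is anisotropic, then $\La_0^+\subset\La^+$ for every lattice $\La_0\subset\La$.
\end{lemma}

\begin{proof}
(i) We have $(\La,x)=\CO_E$, which gives the index and the dual. The inclusion holds because $\La_x$ contains $\pi\La^+$ and $x$. The line $\ell=\La/\La_x$ in $\La_x^+/\La_x$ is not orthogonal to $\pi^{-1}x$. Hence the form on $\ell^\perp/\ell$ has rank $2m(\La_x)-2$, and this space contains $\La^+/\La$.

(ii) Let $y\in\La_0^+$ and $x=\pi y\in\La_0$. Then $(x,x)=\bar\pi(x,y)\in\pi\CO_E$, so $x\in\pi\La^+$.
\end{proof}

The next lemma is an instance of Kneser's method of neighbours.

\begin{lemma}\label{neighbours}
Any two integral lattices with $b=0$ are joined by a chain of such lattices in which consecutive members meet in colength one.
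\end{lemma}

\begin{proof}
Let $\La_1\ne\La_2$ be given, and choose $x\in\La_2\setminus\La_1$ with $\pi x\in\La_1$. The lattice $\{z\in\La_1\mid(z,x)\in\CO_E\}$ contains $\La_1\cap\La_2$ and has colength at most one in $\La_1$. So it contains a lattice $\La\supset\La_1\cap\La_2$ with $[\La_1:\La]=1$. Then $\La_3=\La+\CO_Ex$ is integral with $b(\La_3)=0$, and $\La_3\cap\La_2$ is strictly larger than $\La_1\cap\La_2$. We conclude by induction.
\end{proof}

\section{The pointwise Bruhat--Tits stratification}\label{s:pointwise}

Let $V$ be an $\BF_p$-vector space of dimension $t$ with an alternating form of rank $2m$ and radical $V^0$. Put $\bar V=V/V^0$. For $v\in V_k$ let
\[
U_j(v)=\langle v,\Phi v,\dots,\Phi^{j-1}v\rangle .
\]
These $j$ vectors are independent if and only if $v$ lies in no rational subspace of dimension less than $j$. In particular, for $v\in\Omega(V)$ and $0<j<t$,
\begin{equation}\label{meet}
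U_j(v)\cap\Phi U_j(v)=U_{j-1}(\Phi v).
\end{equation}
Let $e(v)$ be the least $i>0$ with $[v,\Phi^iv]\ne0$, or $\infty$ if there is none. Then $U_j(v)$ is isotropic if and only if $j\le e(v)$. If $v\in\Omega(V)$ and $m>0$, the image of $U_{m+1}(v)$ in $\bar V$ has dimension $m+1$, and therefore $e(v)\le m$.

The following proposition replaces \cite[Prop.~4.1]{RTW}, which goes back to Vollaard \cite{V}. The point is that its first half does not use the polarization. That half is a lattice version of the case $(\tilde A_{n-1},\omega_1^\vee+\omega_{n-1}^\vee)$ of \cite{GH}.

\begin{proposition}\label{crucial}
Let $M\in\CN(k)$. Let $\La_k$ be the largest $\tau$-stable lattice in $M$, and $\La'_k$ the smallest one containing $M$. Then $\La'\subset\La^+$ and $[M:\La_k]=b(\La)$. If $M\ne\tau M$, then $M/\La_k=U_{b(\La)}(v)$ for a unique $v\in\Omega(\La'/\La)(k)$.

Put $e=\infty$ if $M=\tau M$, and $e=e(v)$ otherwise. Then $s(M)=(\La,\La',e)$ is a vertex datum. For each vertex datum $s$ of type $(1)$ or $(2)$, the map $M\mapsto v$ is a bijection from $\{M\mid s(M)=s\}$ onto $\Omega_e(V)(k)$.
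\end{proposition}

\begin{proof}
We may assume $M\neq\tau M$. Put $I_0=M$ and $I_{i+1}=I_i\cap\tau^{-1}I_i$. Then $\tau$ induces injections $I_i/I_{i+1}\to I_{i-1}/I_i$, so all these quotients have length at most one. The chain stops, since $M$ contains a $\tau$-stable lattice. Let $b\ge1$ be minimal with $I_b=I_{b+1}$; then $I_b=\La_k$.

Choose $v\in I_{b-1}\setminus I_b$. Then $\pi v\in\La_k$, and $\tau^iv$ generates $I_{b-1-i}/I_{b-i}$ for $0\le i<b$. So $M$ is generated by $\La_k$ and $v,\dots,\tau^{b-1}v$, and $M\subset\pi^{-1}\La_k$. Also $M\subset M^\sharp\subset\La_k^\sharp$. Hence $\La'\subset\La^+$, and $[\La^\sharp:\La]=2h+2b$.

The minimality of $\La'$ gives $v\in\Omega(V)$, and $M\ne\tau M$ gives $b<t$. Since $M$ is integral, $b\le e(v)$. Thus $s(M)$ is a vertex datum. Repeated use of \eqref{meet} shows that $U_b(v)$ determines the line of $v$ and contains no non-zero rational subspace. This proves uniqueness. It also shows that for any $v\in\Omega_e(V)(k)$ the preimage of $U_b(v)$ in $\La'_k$, which lies in $\CN(k)$ by Proposition \ref{points}, has datum $s$.
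\end{proof}

\section{The varieties attached to an alternating form}\label{s:DL}

In this section $(V,b,e)$ satisfies condition (1) or (2) of the introduction. Put
\[
Y_e(V)=\{v\in\BP(V)\mid e(v)\ge e\}.
\]
In case (1) this is all of $\BP(V)$. For non-degenerate forms, varieties of this kind are familiar from Deligne--Lusztig theory, cf.\ \cite{Lu,HLS}.

\begin{proposition}\label{irred}
$Y_e(V)$ is irreducible, of dimension $t-1$ in case $(1)$ and $t-e$ in case $(2)$. The subvariety $\Omega_e(V)$ is open, dense, smooth and affine.
\end{proposition}

\begin{proof}
Only case (2) needs an argument. The equations $[v,\Phi^iv]=0$, $0<i<e$, have differentials $[dv,\Phi^iv]$. These are independent on $\Omega(V)$, which gives smoothness.

Suppose first that $V^0=0$. The differentials are dependent only on the rational subspaces of dimension at most $e-2$. These form a subset of $\BP(V)$ of dimension at most $e-3$, while every component of $Y_e(V)$ has dimension at least $2m-e\ge e$. So the equations define a complete intersection of positive dimension which is regular in codimension one. It is normal and connected, hence irreducible. It lies in no hyperplane, because the equations have degree greater than one.

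In general $Y_e(V)$ is the cone over $Y_e(\bar V)$ with vertex $\BP(V^0)$. So it is irreducible of dimension $t-e$ and meets $\Omega(V)$. The function $[v,\Phi^ev]$ is not identically zero on it. For $e<m$ this follows by comparing dimensions, and for $e=m$ from the bound $e(v)\le m$ on $\Omega(V)$. Thus $\Omega_e(V)$ is the non-empty complement of a hypersurface in $Y_e(V)$.
\end{proof}

Consider the reduced closed subscheme
\[
S(V,b)=\{U\in\Gr_b(V)\mid U\text{ isotropic},\ \dim(U\cap\Phi U)\ge b-1\}.
\]
For a point $U$, let $V_-$ be the largest rational subspace in $U$ and $V_+$ the smallest one containing $U$. Then $V_+\subset V_-^\perp$. If $U$ is rational, put $e(U)=\infty$. Otherwise the proof of Proposition \ref{crucial} gives $U/V_-=U_j(v)$ with $v\in\Omega(V_+/V_-)$, and we put $e(U)=e(v)$. Let $c(U)$ be the dimension of the image of $V_-$ in $\bar V$.

Let $S^\circ_e\subset S(V,b)$ be the locally closed subvariety where $V_-=0$, $V_+=V$ and $e(U)=e$. The morphism
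\begin{equation}\label{homeo}
U_b:\Omega_e(V)\longrightarrow S^\circ_e
\end{equation}
is a universal homeomorphism. Indeed, $U\mapsto U\cap\Phi U\cap\dots\cap\Phi^{b-1}U$ is a morphism in the other direction, and both composites equal $\Phi^{b-1}$ by \eqref{meet}.

To find the closure of $S^\circ_e$ we compute limits along arcs.

\begin{lemma}\label{limit}
Let $v\in V\otimes\BF((z))$ represent a point of $\Omega(V)$. There is a decomposition $V=V_1\oplus\dots\oplus V_l$ with $V^0=\bigoplus(V^0\cap V_i)$ such that
\[
v=\sum z^{a_i}v_i,\qquad a_1<\dots<a_l,\quad v_i\in V_i\otimes\BF[[z]],\quad v_i(0)\in\Omega(V_i).
\]
For any such decomposition, and $j=\dim(V_1\oplus\dots\oplus V_{i-1})+j'$ with $0<j'\le\dim V_i$, the limit of $U_j(v)$ at $z=0$ is $V_1\oplus\dots\oplus V_{i-1}\oplus U_{j'}(v_i(0))$.
\end{lemma}

\begin{proof}
View $v$ as an injective $\BF_p$-linear map $V^*\to\BF((z))$ and filter $V^*$ by the valuation. Split this filtration compatibly with the subspace $\bar V^*$, and dualize. This gives the decomposition.

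Now expand $v\wedge\Phi v\wedge\dots\wedge\Phi^{j-1}v$. The term $\bigwedge_\nu\Phi^\nu v_{i(\nu)}$ occurs with the power of $z$ of exponent $\sum_\nu p^\nu a_{i(\nu)}$. It vanishes if some index $i$ is used more than $\dim V_i$ times. Among the remaining terms exactly one has minimal exponent: it assigns the $\dim V_1$ largest values of $\nu$ to $v_1$, the next $\dim V_2$ values to $v_2$, and so on. At $z=0$ this wedge product is non-zero and represents the stated subspace.
\end{proof}

\begin{proposition}\label{closure}
The closure of $S^\circ_e$ is $\{U\in S(V,b)\mid e(U)+c(U)\ge e\}$.
\end{proposition}

\begin{proof}
Both sets are constructible, so it suffices to compare $\BF$-points.

Let $U$ lie in the closure. Then $U$ is the limit of $U_b(v)$ for some $v\in\Omega_e(V)(\BF((z)))$. We may assume that $e<\infty$ and that $U$ is not rational. By Lemma \ref{limit} there is an $i$ with $V_-=V_1\oplus\dots\oplus V_{i-1}$, $V_+=V_-\oplus V_i$ and $e(U)=e(v_i(0))$. Put $c=c(U)$, so $c<b\le e$. The image $\bar v$ of $v$ in $\bar V$ inherits a decomposition of the same kind. By the lemma again, the limit of $U_e(\bar v)$ either equals $\bar V_-\oplus U_{e-c}(\bar v_i(0))$ or contains $\bar V_+$. This limit is isotropic, so $e(U)\ge e-c$ in both cases.

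Conversely, let $e(U)+c(U)\ge e$. We use induction on $b$. If $b=1$ or $V_-=0$, then $U=U_b(v)$ for some $v\in Y_e(V)$. The map $U_b$ is a morphism near $v$, so Proposition \ref{irred} shows that $U$ lies in the closure.

Otherwise choose $0\ne x\in V_-$ and put $V'=x^\perp/\langle x\rangle$. Let $e'=e$ if $x\in V^0$, and $e'=e-1$ if not. Then $(V',b-1,e')$ again satisfies (1) or (2). The point $U'=U/\langle x\rangle$ has $e(U')=e(U)$, and $c(U')$ equals $c(U)$, resp.\ $c(U)-1$. By the induction hypothesis it is enough to treat the case where $U'=U_{b-1}(y_0)$ with $y_0\in\Omega_{e'}(V')$.

Identify $V/\langle x\rangle$ with a complement of $x$. Let $T\subset\BP(V/\langle x\rangle)$ be the projectivized tangent cone of $Y_e(V)$ at $x$. It has dimension $\dim Y_e(V)-1$. Its points are the $y(0)$ for the arcs $v=x+\xi y$ in $Y_e(V)$ with $0\neq\xi\in z\BF[[z]]$ and $y(0)\ne0$. For such an arc,
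\[
v-\Phi v=\xi y',\qquad y'=y-\xi^{p-1}\Phi y,\qquad\text{so}\qquad U_j(v)=\langle v\rangle+U_{j-1}(y').
\]
As $y'(0)=y(0)$, we are done once we know that $y_0\in T$.

If $x\in V^0$, then $Y_e(V)$ is a cone with vertex $x$, and $T=Y_e(V')$. If $x\notin V^0$, the isotropy of $U_e(v)$ shows that $\langle x\rangle+U_{e-1}(y(0))$ is isotropic. Hence $T\subset Y_{e-1}(V')$. Both have dimension $t-e-1$ and the latter is irreducible, so they are equal.
\end{proof}

\section{Bruhat--Tits strata}\label{s:strata}

\begin{proposition}\label{immersion}
Let $(\La,\La',e)$ be a vertex datum. There is a closed immersion $S(V,b)\to\CN_\red$ whose image consists of the $M$ with $\La_k\subset M\subset\La'_k$. The point $U$ corresponds to the lattice $M$ with $M/\La_k=\Phi U$.
\end{proposition}

\begin{proof}
The lattices $\La_\BF\subset\La'_\BF$ are the Dieudonn\'e modules of an isogeny $X_\La\to X_{\La'}$. Its kernel $G$ is killed by Frobenius and Verschiebung, so $G\cong\alpha_p^t$. We have $\Lie G=\bV\La'_\BF/\bV\La_\BF=\pi\La'_\BF/\pi\La_\BF$, which we identify with $V_\BF$ by means of $\pi$. Over any $\BF$-scheme, a local direct summand $U\subset\Lie G$ is the Lie algebra of a unique finite flat subgroup $G_U$. The rule $U\mapsto X_\La/G_U$ defines a monomorphism from $\Gr_b(V)$ to the formal scheme of all pairs $(X,\varrho)$. It is a closed immersion, since the source is proper.

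If $X_\La/G_U$ has Dieudonn\'e module $M$, then $\Lie G_U=\bV M/\bV\La_k$, that is, $U=\tau^{-1}M/\La_k$. By Proposition \ref{points}, $M$ lies in $\CN(k)$ if and only if $U\in S(V,b)(k)$. As $S(V,b)$ is reduced, the claim follows.
\end{proof}

The need for a Frobenius twist in such identifications was pointed out in \cite{HLS}. It does not affect $V_\pm$ or $e(U)$.

\begin{proof}[Proof of Theorem \ref{main}]
In case (0) let $\CN_s^\circ$ be the point $\La_\BF$, and otherwise let it be the image of $S_e^\circ$. Then $\CN^\circ_s(k)=\{M\mid s(M)=s\}$. So i) follows from Propositions \ref{crucial} and \ref{irred} and from \eqref{homeo}. The radical of $V$ is $(\La'\cap(\La')^\sharp)/\La$. Hence a point $U$ of $S(V,b)$ with datum $s_1$ has $c(U)=[\La_1:\La_1\cap(\La')^\sharp]$, and ii) follows from Proposition \ref{closure}.

iii) Each $V$ has a rational isotropic subspace of dimension $b$, so each $\CN_s$ contains a stratum of type (0). If two lattices $\La_1,\La_2$ of this type meet in colength one, both lie on the line $S((\La_1+\La_2)/(\La_1\cap\La_2),1)$. Now apply Lemma \ref{neighbours}.

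iv) The generic point of an irreducible component lies in some stratum. So we have to find the maximal vertex data $s=(\La,\La',e)$.

Let $s$ be of type (0). If $h>0$, choose $x\in\La^+\setminus\La$. Then $\La_1=\La+\CO_Ex$ is integral and $s\prec(\pi\La_1,\La_1,\infty)$. If $h=0$, then $u(\La)=n$, so $\La$ can be anisotropic only in the excluded case. Outside that case Lemma \ref{step} gives $s\prec(\La_x,\La_x^+,1)$ for some $x$.

Let $s$ be of type (1). Then $\La'$ is integral with $b(\La')=b-t$, and $s\preceq(\pi\La',\La',\infty)$. The latter datum is maximal, since its space $V$ has dimension $n$. This gives the list (A).

Let $s$ be of type (2). Then $s\preceq(\La,\La^+,b)$, so we may assume equality. If $\La$ is not anisotropic, Lemma \ref{step}(i) shows that $(\La_x,\La_x^+,b+1)$ is a vertex datum which is larger than $s$. Suppose that $\La$ is anisotropic and $s\preceq s_0=(\La_0,\La_0',e_0)$. By Lemma \ref{step}(ii) we have $\La_0'=\La^+$, hence $\La\subset(\La_0')^\sharp$. The relation $s\preceq s_0$ now gives
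\[
b\ge e_0\ge b(\La_0)=b+[\La:\La_0].
\]
Thus $s_0=s$. This gives the list (B). The excluded case is in \cite{RTW}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dims}]
i) For $h=0$ no integral lattice has $b<0$, so there are no data of type (1). For a datum of type (2), the inequality \eqref{ineq} gives $m(\La)+r(\La)\le b\le e\le m\le m(\La)$. So $\La$ is a vertex lattice, $\La'=\La^\sharp$ and $b=e=m$. The condition on $e_1$ in the definition of $\preceq$ is then automatic. Hence $\CN_\La\cong S(V,m)$ is the variety $S_V$ of \cite[\S5]{RTW}. The claims about it and its open stratum are Propositions 5.3 and 5.5 there. Their proofs concern only the symplectic group over $\BF_p$ and are valid for $p=2$.

A component belongs to an anisotropic vertex lattice $\La$ and has dimension $(n-u(\La))/2$. If $p=2$ or $n$ is odd, then $u(\La)\le1$. Otherwise $u(\La)\in\{0,2\}$. In \eqref{jordan}, the lattice $\La_0$ then spans an anisotropic space, and $\La_1$ spans a split one by Lemma \ref{modular}. So $u(\La)=0$ if and only if $C$ is split.

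ii) Components of type (A) exist, since $C$ contains a self-dual lattice and hence an integral lattice with $b=-1$. Consider a component of type (B), with invariants $u,m,r,b$ and dimension $j=2m+r-b\le n-1$. By \eqref{ineq} and Lemma \ref{modular}, $j\le m+h\le m_0+h$. If $r=0$, then $j=m+h\ge n/2$. If $r>0$, then $j\ge m+r=(n-u+r)/2$. So $j<n/2$ forces $u=2$, $r=1$ and $b=m\geq1$. In that case $p$ and $n$ are odd, $n\ge5$ and $j=(n-1)/2$.

For existence, let $H$ be the plane with Gram matrix $\left(\begin{smallmatrix}0&\pi\\ \bar\pi&0\end{smallmatrix}\right)$, and let $\La_0$ be self-dual and anisotropic of rank $n-2m-1$. For $\max(1,m+1-h)\le b\le m$ consider $\La_0\perp H^m\perp\langle\gamma\rangle$ with $\gamma\in p^{h+b-m}\BZ_p^\times$. Some unit is not a norm, so we can choose $\gamma$ such that this is a lattice in $C$. We obtain components of all dimensions from $m+1$ to $\min(2m,m+h)$. Take $m=\lfloor(n-1)/2\rfloor$, and also $m=(n-3)/2$ when $p$ and $n\ge5$ are odd. The only value which can still be missing is $n/2+h$, when $m_0=n/2>h$. It is given by a lattice with $\La=\pi\La^\sharp$.
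\end{proof}

\section{Flatness}\label{s:flat}

We take $\pi\in\CO_\bk$. The stack $\CM$ classifies triples $(A,\iota,\lambda)$. Here $A$ is an abelian scheme of dimension $n$, and $\iota$ is an action of $\CO_\bk$ satisfying \eqref{wedge}. The polarization $\lambda$ has the fixed degree, and its Rosati involution induces the conjugation on $\CO_\bk$. As in \cite[\S2]{KR}, this is a Deligne--Mumford stack of finite type whose generic fiber is smooth of dimension $n-1$. We follow the strategy of Mumford and Norman--Oort \cite{NO} for Siegel moduli spaces: we bound the dimension of the special fiber, and then count equations.

A supersingular point $B\in\CM(\BF)$ provides a framing object, and hence a morphism
\[
\Theta_B:\CN\longrightarrow\CM .
\]
It sends $(X,\varrho)$ to the abelian scheme with $p$-divisible group $X$ obtained from $B$ by the $p$-power quasi-isogeny $\varrho$, cf.\ \cite[Ch.~6]{RZ}. By the Serre--Tate theorem it identifies the completed local rings over $\bO$.

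Every supersingular point $A\in\CM(k)$ lies in the image of some $\Theta_B$. Indeed, $A$ is isogenous to an abelian variety defined over $\BF$. Étale subgroups and homomorphisms of such varieties are defined over $\BF$, so we may take the isogeny of $p$-power degree and transport $\iota$ and $\lambda$. Then $A$ comes from a $k$-point of the resulting space $\CN$, and any $\BF$-point of that space can serve as $B$.

The Tate module of a point in characteristic zero is a hermitian lattice, whose form is well defined up to $\BZ_p^\times$.

\begin{lemma}\label{lift}
Let $X$ be the $p$-divisible group of a point of $\CM(k)$ which is not supersingular. Then $X=Y\times X_0$, compatibly with $\iota$ and $\lambda$, where $Y$ has height $4j>0$ and $X_0$ has Dieudonn\'e module $L_0\otimes W(k)$ for a hermitian $\CO_E$-lattice $L_0$. Let $L$ be any integral lattice in the split hermitian space of dimension $2j$ such that $[L^\sharp:L]$ is the height of $\lambda|_Y$. Then the point lifts to characteristic zero with Tate module $L\perp L_0$, the form on $L_0$ being scaled by a unit.
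\end{lemma}

\begin{proof}
Define $\tau$ on the rational Dieudonn\'e module $N$ of $X$ as in section \ref{s:moduli}. Write $N=N_+\oplus N_0\oplus N_-$ according to the sign of the slopes of $\tau$. The spaces $N_\pm$ are non-zero, isotropic, dual to each other, and orthogonal to $N_0$. The Dieudonn\'e module $M$ and $\tau M$ are in relative position $(1,0,\dots,0,-1)$. By Mazur's inequality the positive slopes add up to $1$, so $N_+$ is simple, of slope $1/j$ say. In particular the break points of the Newton polygon lie on the Hodge polygon. In this situation the Hodge--Newton decomposition (\cite[Thm.~1.6.1]{Ka}, \cite{Ko}) says that $M$ is the sum of its intersections with the slope spaces:
\[
M=M_+\oplus M_0\oplus M_-,\qquad \tau M_+\subset M_+,\quad \tau M_0=M_0,\quad M_-\subset\tau M_- .
\]
Let $Y_+$, $Y$ and $X_0$ correspond to $M_+$, $M_+\oplus M_-$ and $M_0$, and put $L_0=M_0^\tau$.

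The lattices in $N_+$ which contain their image under $\tau$ are the $\tau^iM_+$, $i\in\BZ$, and they are all isomorphic. The lattice dual to $M_-$ is one of them. Hence $(Y,\iota,\lambda)$ is determined up to isomorphism by $j$ and the height of its polarization.

The group $Y_+$ has dimension $j-1$, and $\pi$ kills its Lie algebra. By Grothendieck--Messing theory, its deformations on whose Lie algebra $\iota(\pi)$ acts by $\bar\pi$ are governed by a Grassmannian, so they are unobstructed. Let $\tilde Y_+$ be such a lifting to characteristic zero. Give $\tilde Y_+\times\tilde Y_+^\vee$ the conjugate dual action on the second factor and the hyperbolic polarization. It has signature $(0,j-1)+(1,j)$, and its rational Tate module is split. After a finite extension of the base, $L$ defines an isogenous group $\tilde Y$ with action and polarization. It satisfies \eqref{wedge}, with $2j$ for $n$, because its generic fiber does. By the uniqueness just proved, its special fiber is isomorphic to $Y$.

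Finally $X_0=L_0\otimes_{\CO_E}Z$, where $Z$ is the principally polarized group of height $2$ with $\tau=\sigma$. It lifts in the same way to a group $\tilde Z$ of signature $(0,1)$. The group $\tilde Y\times(L_0\otimes\tilde Z)$ gives the required lifting, by the theorems of Serre--Tate and Grothendieck.
\end{proof}

\begin{corollary}\label{bound}
The special fiber of $\CM$ has dimension at most $n-1$.
\end{corollary}

\begin{proof}
Consider the generic point of an irreducible component. If it is not supersingular, it lies in the closure of the generic fiber by Lemma \ref{lift}. If it is supersingular, it lies in the image of some $\CN_\red$, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global} i)]
A framing object is determined up to isogeny by $C$. Both spaces $C$ are obtained from the $n$-th power of a supersingular elliptic curve with $\CO_\bk$-action and a diagonal polarization. So it suffices to treat the completed local ring $R$ of $\CM_{\bO}$ at an $\BF$-point.

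Write $R=R'/I$, where $(R',\fm)$ is the deformation ring of $(A,\iota)$ subject to \eqref{wedge}. Let $D$ be the de Rham homology of the universal deformation, a free module of rank $n$ over $\CO_E\otimes R'$. Let $\Fil\subset D$ be the Hodge filtration, so that $D/\Fil$ is the Lie algebra. The ideal $I/\fm I$ of $R'/\fm I$ has square zero. So $\lambda$ induces a form $\langle\ ,\ \rangle$ on $D/\fm ID$, and by Grothendieck--Messing theory the values of this form on $\Fil$ generate $I/\fm I$.

The form is alternating, also for $p=2$. Indeed, over each Artinian quotient of $R$ the polarization comes from a line bundle \cite[\S2.3]{O1}. Up to sign the form is the Chern class of this bundle in $H^2_{\rm cris}=\bigwedge^2H^1_{\rm cris}$.

Put $\theta=\iota(\pi)-\bar\pi$. Then $\theta^2=\delta\theta$ and the adjoint of $\theta$ is $\delta-\theta$. Hence $\theta D$ is isotropic.

\emph{Case 1: $\theta\neq0$ on the Lie algebra at the closed point.} Choose a basis $e_1,\dots,e_n$ of $D$ such that $\Fil$ is spanned modulo $\fm$ by $e_1,\theta e_1,\dots,\theta e_{n-1}$. The wedge condition says that $\theta e_n$ generates the image of $\theta$ on the Lie algebra. So the $\CO_E$-stable liftings of the filtration which satisfy \eqref{wedge} are exactly those with a basis $f_1,\theta f_1,\dots,\theta f_{n-1}$, where
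\[
f_1=e_1+\alpha_1\theta e_n+\sum_{i=2}^n\alpha_ie_i,\qquad f_i=e_i+\beta_ie_n\quad(2\le i\le n-1).
\]
The parameters are free, so $R'$ is a power series ring over $\bO$ in $2n-2$ variables. The ideal $I$ is generated by lifts of the $n-1$ elements $\langle f_1,\theta f_i\rangle$. By Corollary \ref{bound}, these lifts together with $\pi$ form a regular sequence. Thus $R$ is a flat complete intersection.

\emph{Case 2: $\theta=0$ on the Lie algebra at the closed point.} Given a basis $e_i$ of $D$, the filtration has a basis $f_j=\theta e_j-\sum_ia_{ij}e_i$ with $a_{ij}\in\fm$. The conditions on the matrix $a$ are $\bigwedge^2a=0$ and $\tr a=\delta$. They imply $a^2=\delta a$, which is stability under $\CO_E$. For a suitable basis we therefore have
\[
R'=P/(f),\qquad P=\bO[[a_{ij}]]/(\textstyle\bigwedge^2a),\qquad f=\tr a-\delta .
\]
Let $H\in{\rm M}_n(P)$ lift the matrix $(\langle e_i,\theta e_j\rangle)$. The terms of $\langle f_j,f_l\rangle$ which are quadratic in $a$ vanish, because the form is alternating and $\bigwedge^2a=0$. Hence
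\begin{equation}\label{equations}
R=P/(J,f),\qquad J\text{ generated by the entries of }a^tH-H^ta .
\end{equation}

Put $\tilde P=P\otimes_{\bO[a_{ij}]}\bO[x_1,\dots,x_n,y_1,\dots,y_n]$, where $a_{ij}\mapsto x_iy_j$. Grade it by $\deg x_i=1$ and $\deg y_j=-1$, so that $\tilde P_0=P$. Its unique maximal graded ideal is $\mathfrak n=(\pi,x,y)$, and $\tilde P_{\mathfrak n}$ is regular of dimension $2n+1$. The ideal $J\tilde P$ is generated by the maximal minors of the $n\times2$ matrix with columns $y$ and $H^tx$.

The ring $\tilde P_{\mathfrak n}/(J,f,\pi)$ has dimension at most $n$. Indeed, the locus $a=0$ is the union of the loci $x=0$ and $y=0$, of dimension $n$. Away from it, ${\rm Spec}\,\tilde P/(J,f,\pi)$ is a $\mathbb G_m$-torsor over an open subset of ${\rm Spec}\,R/\pi$, and Corollary \ref{bound} applies. So $J\tilde P_{\mathfrak n}$ has the maximal possible height $n-1$. By \cite{EN}, the Eagon--Northcott complex is then a graded free resolution of $\tilde P/J\tilde P$. It has length $n-1$, and its terms are sums of modules $\tilde P(j)$ with $|j|\le n-2$.

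Its part of degree zero resolves $P/J$ by sums of the modules $\tilde P_j$ with $|j|\le n-2$. These have depth $2n=\dim P$. To see this, note that $\tilde P_j/\pi$ is the completion of $\bigoplus_iH^0(\BP^{n-1}\times\BP^{n-1},\CO(i+j,i))$, and that these line bundles have no intermediate cohomology when $|j|<n$. It follows that $P/J$ has depth at least $n+1$. But $P/(J,f,\pi)=R/\pi$ has dimension at most $n-1$. So $P/J$ is Cohen--Macaulay of dimension $n+1$, and $f,\pi$ is a regular sequence on it. Thus $R$ is flat and Cohen--Macaulay.
\end{proof}

\section{Applications to Shimura varieties}\label{s:shimura}

\begin{proof}[Proof of Theorem \ref{global} ii)]
We argue as in \cite[Ch.~6]{RZ}. Let $\Gamma$ be the group of units of ${\rm End}_{\CO_\bk}(B)[1/p]$ which preserve the polarization. By rigidity of quasi-isogenies, $\Theta_B$ induces a monomorphism $[\Gamma\backslash\CN_\red]\to\CM^{ss}$. The images of two such maps are equal or disjoint. The generic point of each irreducible component of $\CM^{ss}$ lies in one of them, so that component is the image of a projective component of some $\CN_\red$. Hence there are finitely many images, each is closed, and $\Gamma$ has finitely many orbits on the components of $\CN_\red$. The monomorphism is therefore proper, hence a closed immersion. By Theorem \ref{main} iii), its image is a connected component.
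\end{proof}

In particular, the irreducible components of $\CM^{ss}$ correspond to the $\Gamma$-orbits in the lists (A) and (B). For $h>0$, those of type (A) are irreducible components of the whole special fiber.

From now on $p=2$, $h=0$, and $n\ge4$ is even. We use the formula $\Tr(\pi^i\CO_E)=2^{\lfloor(i+d)/2\rfloor}\BZ_2$. Let $\mathcal Z\subset\CN(\BF)$ be the set of even lattices $M$, where for $d=2$ we also require $M\ne\tau M$.

Let $\La$ be an even vertex lattice. Then $q(x)=(x,x)\bmod2$ is a quadratic form on $V=\La^\sharp/\La$. Its polar form is zero if $d=3$, and is $[\ ,\ ]$ if $d=2$. A point $M$ of $\CN_\La$ is even if and only if $q$ vanishes on $M/\La_\BF$.

\begin{proposition}\label{even}
(i) Let $d=3$. Then $\mathcal Z$ is the union of the $\CN_\La$ with $\La^\sharp$ even. It has pure dimension $n/2$ if $C$ is split, and $n/2-1$ otherwise.

\noindent (ii) Let $d=2$. If $C$ is split, then $\mathcal Z$ is empty. Otherwise it is the union, over the lattices $\La=\pi\La^\sharp$, of the subvarieties
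\[
\{U\in S(V,n/2)\mid q|_U=0\}
\]
of $\CN_\La$. These are smooth projective Deligne--Lusztig varieties of dimension $n/2-1$ for the non-split orthogonal group of $q$.
\end{proposition}

\begin{proof}
(i) Let $M$ be even and lie in the open stratum of $\La$. Then $\La$ is even, and $q$ is the square of a rational linear form. Since $M/\La_\BF$ lies in no rational hyperplane, $q=0$, that is, $\La^\sharp$ is even. The converse is clear.

If $\La^\sharp$ is even, then $x\mapsto(x,x)/2\bmod 2$ is a non-degenerate quadratic form on $Q(\La)$. By Lemma \ref{step}, a non-trivial zero $x$ gives a smaller vertex lattice $\La_x$ with $\La_x^\sharp$ even. So for minimal $\La$ this form is anisotropic, and $u(\La)\in\{0,2\}$. In \eqref{jordan}, the lattice $\La_0$ spans an anisotropic space. The discriminant of $\La_1$ lies in $1+8\BZ_2$ by Lemma \ref{modular}, so $\La_1$ spans a split space. Hence $u(\La)=0$ if and only if $C$ is split.

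(ii) An even lattice with $Q(\La)\neq0$ is not anisotropic. By Lemma \ref{step}, every even $M$ therefore lies on some $\CN_\La$ with $\La=\pi\La^\sharp$, and such a $\La$ is even. In the notation of Lemma \ref{modular}, the Arf invariant of $q$ is $\sum\alpha_i\beta_i$. The units which are norms are those in $1+4\BZ_2$, so $q$ is split if and only if $C$ is. Two maximal totally singular subspaces belong to the same family if and only if their intersection has even codimension in them. If $q$ is split, $\Phi$ preserves the two families, and $q|_U=0$ forces $U=\Phi U$. If not, $\Phi$ exchanges them, and $\dim(U\cap\Phi U)=n/2-1$. The Schubert variety for this relative position is $\BP^{n/2-1}$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global} iii)]
The special fiber has pure dimension $n-1$, and $\CM^{ss}$ has dimension $n/2<n-1$. So the non-supersingular points are dense in the special fiber. They lie on $\CM^{\rm odd}$, by Lemma \ref{lift} with $L=(\langle1\rangle\perp\langle-1\rangle)^j$. This proves the first claim. It remains to show that the preimage of $\CM^{\rm ev}$ in $\CN(\BF)$ is $\mathcal Z$.

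\emph{Necessity.} Let $M$ lift to the integers $\CO_K$ of a finite extension of $\bO[1/2]$, with even Tate module $T$. The quadratic form $(x,x)=\langle\pi x,x\rangle$ is a Galois invariant element of ${\rm Sym}^2(T^\vee)(1)$, and it is divisible by $2$. Kisin's tensor functor from lattices in crystalline representations to Breuil--Kisin modules commutes with symmetric powers. The Frobenius pullback of its value on $T^\vee$ specializes to the duals of $M$ and of the de Rham homology $D$ over $\CO_K$, also for $p=2$; see \cite{KM}. Hence $\langle\pi x,x\rangle$ is divisible by $2$ on $M$ and on $D$. In particular $M$ is even.

Suppose that $M=\tau M$, and consider \eqref{equations} over $\CO_K$. We can write $a=xy^t$ with $x$ primitive and $y\equiv0$ modulo $\fm_K$. The matrix $H$ is invertible because $h=0$. So the equations give $y=\gamma H^tx$ with $\gamma\in\fm_K$. With $\xi=\sum x_ie_i$ we get
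\[
\delta=\tr a=\gamma\langle\xi,\theta\xi\rangle=\gamma\langle\xi,\iota(\pi)\xi\rangle\in2\fm_K .
\]
This is impossible for $d=2$.

\emph{Sufficiency.} By Proposition \ref{even}, the points with $M\ne\tau M$ are dense in $\mathcal Z$, so we may assume $M\ne\tau M$. Then $\pi\tau$ has rank one on $M/\pi M$. It is given there by $x\mapsto(x,w')^\sigma w$, with $w,w'\ne0$.

The lattice $M$ is an orthogonal sum of planes with Gram matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Indeed, hermitian spaces of dimension at least two over $\bO[1/2]$ are isotropic, and a primitive isotropic vector extends to a hyperbolic pair because $M$ is even and $\Tr\bO=2W$. On the $W$-span of such a basis, $(x,x)/2$ is a split unimodular quadratic form of rank $n\ge4$. Its quadric over $\BF$ is smooth and irreducible and lies in no hyperplane. So this span contains an isotropic vector $y$ such that $(w,y)$ and $(y,w')$ are non-zero modulo $\pi$. It also contains a vector $y'\perp y$ with $(y',y')=2$.

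Let $\zeta\in W(\BF[[z]])$ be the Teichm\"uller representative of $z$. The Eichler transformation
\[
g(x)=x+\zeta(x,y)y'-\zeta(x,y')y-\zeta^2(x,y)y
\]
is an $\CO_E$-linear isometry of $M\otimes_WW(\BF[[z]])$, equal to the identity at $z=0$. Compose the Frobenius and $\bV^{-1}$ of the constant display with $g$. By the theory of displays \cite{Z}, this gives a deformation of our point over $\BF[[z]]$. The action on the Lie algebra is constant, so \eqref{wedge} holds.

At the geometric generic point, the Dieudonn\'e module is $M\otimes W(k)$ with the operator $g\tau$. Modulo $\pi$, the pairing $(gw,w')$ is a polynomial in $z$ with leading term $-(w,y)(y,w')z^2$, so it is non-zero. Hence $\pi g\tau$ is not nilpotent modulo $\pi$, and the generic point is not supersingular. Its Dieudonn\'e module is even, and so is the lattice $L_0$ of Lemma \ref{lift}. Taking for $L$ a sum of hyperbolic planes, we see that the generic point lies on $\CM^{\rm ev}$. So does its specialization $M$.
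\end{proof}

\end{document}
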